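# Exact minimum periods of surface homeomorphisms, and a conjecture of Chas

Claude

*Autonomous unpublished manuscript*

**Abstract.** Chas proved that a homeomorphism of a compact orientable surface of genus $g\ge2$ has a periodic point of period at most $4g+2$ if it preserves orientation, and at most $4g+4(-1)^g$ if it reverses orientation. We prove her conjectured homological strengthening of both bounds. We then give a formula for the optimal bound in terms of the genus and the number $b$ of boundary components. It holds for $b\ge 2g-2$ in the orientation-reversing case, with two exceptions in genus 2. In the orientation-preserving case it holds for $b\ge(17g+13)/5$, and for $b\ge 3g$ once $g\ge61$. For non-orientable surfaces of genus $k$ it holds for $b\ge k-2$, and we obtain the sharp uniform bound: $2k$ for odd $k$ and $2k-2$ for even $k$.

## 1. Introduction

We consider three classes of homeomorphisms of compact connected surfaces with $b\ge1$ boundary components. In each class, $-K$ is the Euler characteristic of the corresponding closed surface.

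- $(+)$: orientation-preserving maps in genus $g\ge2$, with $K=2g-2$.
- $(-)$: orientation-reversing maps in genus $g\ge2$, with $K=2g-2$.
- $(\mathrm{no})$: all homeomorphisms in non-orientable genus $k\ge3$, with $K=k-2$.

The *minimum period* of $f$ is the least $j\ge1$ such that $f^j$ has a fixed point. For a fixed class and genus, let $\mathfrak m(b)$ be the supremum of the minimum periods.

### Previous results

Closed surfaces were treated by Nielsen [N], Wang [W2], and Dicks and Llibre [DL]. For orientable surfaces with boundary, the best results I know are those of Chas [C].

- In class $(+)$, $\mathfrak m(b)\le4g+2$, with equality for $b\ge6g+6$ (Theorem H).
- In class $(-)$, $\mathfrak m(b)\le4g+4(-1)^g$, with equality for $b\ge6g+2+8(-1)^g$ (Theorem I).
- In both classes $\mathfrak m(b)\le K+b$, and she gives sufficient conditions for equality. In class $(-)$ with $b$ odd, $\mathfrak m(b)\le b$, with equality if $b\le K$.
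- She computes all values in genus 2 and gives lower bounds in higher genus.

For non-orientable surfaces, Wu and Zhao [WZ] proved $\mathfrak m(b)\le12k-24$. Applying Chas's theorems to the orientation cover improves this to $4k-2$ for odd $k$ and $4k-8$ for even $k$.

Theorems H and I were proved using the Thurston–Nielsen classification. Chas conjectured [C, §9.1] that the same bounds are already forced by the signs of the *Dold coefficients*
$$a_j(f)=\frac1j\sum_{d\mid j}\mu(j/d)L(f^d),$$
where $L$ is the Lefschetz number. She verified this in genus 2. For recent work on these coefficients in the quasi-unipotent case, see [GMM].

### New results

**Theorem A (Chas's conjecture).** *Let $f$ be a homeomorphism of a closed orientable surface of genus $g\ge2$. If $f$ preserves orientation, then $a_j(f)<0$ for some $j\le4g+2$. If $f$ reverses orientation, then $a_j(f)<0$ for some $j\le4g+4(-1)^g$. Both bounds are sharp.*

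Call a tuple $(p_1,\dots,p_j)$ of positive integers *$\kappa$-admissible* if its entries are pairwise coprime and each divides $\kappa+p_1+\dots+p_j$. Let $A_j(\kappa)$ be the set of sums of $\kappa$-admissible $j$-tuples. In particular, $A_1(\kappa)$ is the set of divisors of $\kappa$. Define a finite set $\mathcal B$ as follows.

| Class | $\mathcal B$ |
|---|---|
| $(+)$ | $\{0\}\cup A_1(K)\cup A_3(K)$ |
| $(-)$, $g$ odd | $\{0\}\cup 2A_1(g-1)$ |
| $(-)$, $g$ even | $\{0,2\}\cup 2A_2(g-1)$ |
| $(\mathrm{no})$ | $\{0\}\cup A_1(K)\cup A_2(K)$ |

Put
$$M(b)=\max_{B\in\mathcal B}\ \min\{K+B,\ b-B\}.$$

**Theorem B.** *Let $b\ge1$. In class $(-)$, exclude $(g,b)=(2,3)$ and $(2,5)$, which are covered by [C].*

1. *If $b\in\mathcal B$, then $\mathfrak m(b)=K+b$. If $b\notin\mathcal B$, then $\mathfrak m(b)\le(K+b)/2$.*
2. *If $b\notin\mathcal B$ and $b\ge K$, then $\mathfrak m(b)\le M(b)$. Moreover,*
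$$\mathfrak m(b)=M(b)$$
*in classes $(-)$ and $(\mathrm{no})$. The same equality holds in class $(+)$ if $g\le10$, or if $b\ge(17g+13)/5$, or if $g\ge61$ and $b\ge3g$.*
3. *In class $(+)$, $\mathfrak m(b)\ge g+1$ for every $b$.*

**Corollary C.** *The maximum of $\mathfrak m(b)$ over $b\ge 1$, and the exact set of $b$ attaining it, are as follows.*

| Class | Maximum | Attained if and only if |
|---|---|---|
| $(+)$ | $4g+2$ | $b=2g+4$ or $b\ge6g+6$ |
| $(-)$, $g$ odd | $4g-4$ | $b=2g-2$ or $b\ge6g-6$ |
| $(-)$, $g$ even | $4g+4$ | $b=2g+6$ or $b\ge6g+10$ |
| $(\mathrm{no})$, $k$ odd | $2k$ | $b=k+2$ or $b\ge3k+2$ |
| $(\mathrm{no})$, $k$ even | $2k-2$ | $b=k$ or $b\ge3k-2$ |

The new parts of the corollary are the last two rows and the "only if" statements.

For example, in class $(+)$ with $g=3$ we have $\mathcal B=\{0,1,2,3,4,5,8,10\}$. The values $\mathfrak m(1),\mathfrak m(2),\dots$ are
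$$5,6,7,8,9,5,5,12,6,14,7,8,8,9,9,9,9,10,11,12,12,12,13,14,14,\dots$$

Theorem B does not determine every value. For $b\notin\mathcal B$ below the stated ranges, it gives in general only bounds.

The use of the symmetry of the characteristic polynomial goes back to Nielsen, and the reduction to closed surfaces is from [C]. The main new step is Proposition 3. We read a truncated Lefschetz zeta function as the Hilbert series of a weighted polynomial ring, and show that its symmetry forces gaps among the degrees of monomials.

## 2. Symmetric series

Let $\kappa\ge1$. Call $Z=\sum c_jt^j\in1+t\mathbb Z[[t]]$ *$\kappa$-symmetric* if $(1-t)^2Z$ is a polynomial and
$$t^\kappa Z(1/t)=\varepsilon Z(t),\qquad \varepsilon=\pm1.$$
Put $c_j=0$ for $j<0$. Let $r\in\{0,1,2\}$ be the order of the pole at $1$, with $r=0$ if there is no pole.

If $r=0$, then $Z$ is a polynomial of degree $\kappa$ and $c_\kappa=\varepsilon$.

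If $r\ge1$, put $Q=(1-t)^rZ=\sum Q_it^i$ and $h=Q(1)\ne0$. Then $t^{\kappa+r}Q(1/t)=\varepsilon(-1)^rQ(t)$. Setting $t=1$ shows that $\varepsilon=(-1)^r$, so $Q$ is palindromic. Consequently, for all $j\in\mathbb Z$,
$$c_j+c_{\kappa-j}=\sum_iQ_i=h\qquad(r=1),\tag{1}$$
$$c_j-c_{\kappa-j}=\sum_iQ_i(j+1-i)=h\,(j-\kappa/2)\qquad(r=2).\tag{2}$$

We will often use the following immediate fact about a polynomial $G$:
$$t^DG(1/t)=\pm G(t),\quad G\equiv1 \pmod{t^N},\quad 0<D<2N\quad\Longrightarrow\quad G=1\pm t^D.\tag{3}$$

There are unique integers $a_j$ with $Z=\prod_{j\ge1}(1-t^j)^{-a_j}$. Call $Z$ *$N$-positive* if $a_j\ge0$ for all $j<N$, and in that case put
$$\delta=N-\kappa.$$
List each $j<N$ exactly $a_j$ times to obtain the *weights* $w_1\le\dots\le w_n$. Introduce variables $x_i$ of degree $w_i$. For $j<N$, the coefficient $c_j$ counts the monomials of degree $j$. Multiplying $Z$ by $1-t^{w_i}$ removes $x_i$ from this count.

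Call $Z$ *standard* if, for some positive integers $p_i$,
$$Z=\frac{1-t^D}{(1-t^{p_1})\cdots(1-t^{p_{r+1}})},\qquad D=\kappa+p_1+\dots+p_{r+1}.$$
Since $Z$ has no pole other than $1$, the tuple $(p_i)$ is then $\kappa$-admissible. Also $\varepsilon=(-1)^r$ and $a_D=-1$. In particular, $N$-positivity implies $N\le D$.

**Lemma 1.** *We have $\max A_2(\kappa)=\kappa+4$ for odd $\kappa$ and $\max A_2(\kappa)=\kappa+2$ for even $\kappa$. For even $\kappa$, $\max A_3(\kappa)=\kappa+6$. The entries of an admissible pair are at most $\kappa+2$, and those of an admissible triple are at most $\kappa+3$.*

*Proof.* Let $p\le q$ be an admissible pair. If $p=1$, then $q\mid\kappa+1$. If $p=2$, then $q\mid\kappa+2$, and $q$ and $\kappa$ are odd. If $p\ge3$, then $pq\le\kappa+p+q$ gives
$$p+q\le\kappa+4-(p-2)(q-2)\le\kappa+2.$$
The bounds are attained by $(1,\kappa+1)$ and, for odd $\kappa$, by $(2,\kappa+2)$.

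Let $p\le q\le w$ be an admissible triple; we may assume $w\ge2$. Write $\kappa+p+q+w=\lambda w$. Then $\lambda\ge2$ and $pq\mid\lambda$, so $p+q\le\lambda+1$. Hence
$$\kappa-(p+q+w)=(\lambda-2)w-2(p+q)\ge(\lambda-2)(w-2)-6\ge-6.$$
Thus $w\le\kappa+3$ unless $p=q=1$, in which case $w\mid\kappa+2$. For even $\kappa$, the triple $(1,2,\kappa+3)$ attains the bound. ∎

**Lemma 2 (gaps).** *Let $Z$ be $\kappa$-symmetric and $N$-positive, with $\delta\ge1$. Choose $r+1$ of the variables, of total weight $\sigma$.*

*(a) No monomial in the remaining variables has degree strictly between $\sigma-\delta$ and $N$.*

*(b) If no variables remain and $Z$ is not standard, then $\sigma\ge N+\delta$.*

*Proof.* Here $\varepsilon=(-1)^r$ also holds for $r=0$, because $\varepsilon=c_\kappa\ge0$. Multiply $Z$ by the $r+1$ chosen factors $1-t^{w_i}$. The result is a polynomial $G$ with $G_j=-G_{D-j}$, where $D=\kappa+\sigma$. For $j<N$, the coefficient $G_j\ge0$ counts monomials in the remaining variables.

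If $\sigma-\delta<j<N$, then also $D-j<N$, so $G_j=0$. This proves (a).

If no variables remain and $\sigma<N+\delta$, then $D<2N$. By (3), $G=1-t^D$, so $Z$ is standard. ∎

**Proposition 3.** *Let $Z$ be $\kappa$-symmetric and $N$-positive.*

*(a) If $r=0$ and $\delta\ge1$, then $Z$ is standard.*

*(b) If $r=1$ and $\delta\ge4$, then $Z$ is standard. The same holds for $\delta=3$, provided $\kappa$ is even or $h\ge3$.*

*(c) Let $r=2$, $\kappa=2g-2$ and $\delta\ge5$. If $Z$ is not standard, then*
$$\delta\le g+2\qquad\text{and}\qquad w_1+\dots+w_n\ge N+g+2.$$

*Proof of (a).* Since $c_\kappa\neq0$ and $\kappa<N$, there is a weight $w_1\le\kappa$. By Lemma 2(a) there is no other weight. Lemma 2(b) now shows that $Z$ is standard.

*Proof of (b).* By (1), $h=1+c_\kappa\ge1$, and $h$ is even if $\kappa$ is even. Decreasing $N$, we may assume that $\delta=3$ if $\kappa$ is even or $h\ge3$, and that $\delta=4$ otherwise. Let
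$$I=\{j\in\mathbb Z:|j-\kappa/2|<\delta/2\},\qquad C=\sum_{j\in I}c_j=\frac{h|I|}{2}.$$
All elements of $I$ are less than $N/2$. If $\delta=3$, then $C\ge3$. If $\delta=4$, then $\kappa$ is odd and $C=2h\ge2$.

Suppose $Z$ is not standard. Since $c_{\kappa+1}=h\ge1$, there is a weight $w_1\le\kappa+1$.

If $n=1$, then (3) gives $(1-t^{w_1})Z=1+t^E$, where $E=\kappa+w_1$. So $Z$ is standard with pair $(w_1,E)$, a contradiction.

If $n=2$, Lemma 2(b) gives $w_1+w_2\ge N+\delta$. Then $w_1>\delta$ and $w_2>N/2$, so $C\le1$, again a contradiction.

Thus $n\ge3$. Choose $x_1,x_2$ in Lemma 2(a) and consider the monomials $x_3$ and $x_3^2$. This gives
$$w_3\le w_1+w_2-\delta,\qquad 2w_3\ge N.\tag{4}$$
In particular $w_1\ge\delta$, and the only possible monomials of degree less than $w_3$ are $x_2$ and the powers of $x_1$. At most one power of $x_1$ has degree in $I$, so $C\le2$. Therefore $\delta=4$, $\kappa$ is odd, $h=1$ and $w_2\in I$.

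By (1), $c_{w_1}\le1$, so $w_1<w_2$. Now choose $x_1,x_3$ in Lemma 2(a). Since $2w_2<N$, we get $2w_2\le w_1+w_3-4$. Hence
$$w_3\ge w_2+5\ge(\kappa+7)/2,$$
and (4) gives $w_1\ge9$. The six integers $j$ with $|j-\kappa/2|<3$ are therefore the degrees of at most two monomials in total. By (1) they are the degrees of exactly three, a contradiction.

*Proof of (c).* By (2), $c_{\kappa+1}=hg$, so $h\ge1$. Then (2) gives $c_g\ge1$ and $c_{g+1}\ge2$. Thus $n\ge2$, $w_1\le g$ and $w_2\le g+1$.

The series $(1-t^{w_1})Z$ is symmetric and $N$-positive, has a simple pole, and is not standard. Its parameters $\kappa,h,\delta$ are $\kappa+w_1$, $hw_1$ and $\delta-w_1$. Part (b) excludes $w_1=1$. For $w_1\ge2$, either $\kappa+w_1$ is even or $hw_1\ge3$, so part (b) gives $\delta-w_1\le2$. Hence
$$w_1\ge3,\qquad\delta\le g+2.$$

We next show that $n\ge6$. The polynomial $F=(1-t^{w_1})(1-t^{w_2})Z$ is palindromic of degree
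$$E=\kappa+w_1+w_2\le4g-1<2N.$$
Let $\nu$ be the number of monomials in $x_3,\dots,x_n$ of degree at most $E/2$, including $1$. Then
$$9\le w_1w_2\le hw_1w_2=F(1)\le2\nu.\tag{5}$$
So $n\ge3$. If $n=3$, Lemma 2(b) gives $\kappa<w_1+w_2+w_3$. Then $E<5w_3$ and $\nu\le3$, contradicting (5). So $n\ge4$.

Choose $x_1,x_2,x_3$ in Lemma 2(a) and consider $x_4$ and $x_4^3$. This gives
$$w_4\le w_1+w_2+w_3-\delta,\qquad3w_4\ge N.\tag{6}$$
Next choose $x_2,x_3,x_4$. Some power of $x_1$ has degree in $[N-w_1,N)$, so
$$w_1+w_2+w_3+w_4\ge N+\delta=\kappa+2\delta.\tag{7}$$
Using (7) and then (6), we obtain
$$E\le2(w_1+w_2)+w_3+w_4-10\le3(w_1+w_2)+2w_3-15.\tag{8}$$

Suppose $n\le5$. We apply (5) and (8) three times.

- By (8), $E/2<2w_3+w_4$ and $E/2<4w_3$. So every monomial counted by $\nu$, except possibly $x_3^3$, has at most two factors. Thus $\nu\le1+3+6+1=11$, and (5) gives $w_1\le4$.
- Now (8) gives $E/2<w_3+w_4$ and $E/2<3w_3$. Only $1,x_3,x_4,x_5,x_3^2$ can be counted. Thus $\nu\le5$, and (5) gives $w_1=w_2=3$.
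- Now (8) gives $E\le2w_3+3<4w_3$. Thus $\nu\le4$, contradicting (5).

Hence $n\ge6$. By (6) and (7), the sum of the weights is at least $N+\delta+2N/3\ge N+g+2$. ∎

## 3. Proof of Theorem A

For a homeomorphism $f$ of a closed surface, put
$$\zeta_f=\exp\sum_{j\ge1}\frac{L(f^j)}jt^j=\prod_{j\ge1}(1-t^j)^{-a_j(f)},\qquad P(t)=\det(1-tf_*),$$
where $f_*$ is the action on first rational homology. We prove the bounds here; sharpness is shown in Section 5.

**Orientation-preserving maps.** Here $\zeta_f=P/(1-t)^2$. Since $f_*$ is symplectic, $P$ is palindromic of degree $2g$. So $\zeta_f$ is $K$-symmetric with $\varepsilon=1$, and $r\in\{0,2\}$.

Suppose $\zeta_f$ is $N$-positive with $N\ge3g+1$. Then $\delta\ge g+3\ge5$, so $\zeta_f$ is standard by Proposition 3. By Lemma 1,
$$N\le D\le2K+6=4g+2.$$
Thus $\zeta_f$ is not $(4g+3)$-positive, as required.

**Orientation-reversing maps.** Here $\zeta_f=P/(1-t^2)$. The map $f_*$ negates the intersection form and has determinant $(-1)^g$, so the coefficients of $P$ satisfy
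$$P_{2g-j}=(-1)^{g+j}P_j.\tag{9}$$
Write $P=S(t^2)+tR(t^2)$ and $Y(t)=S(t)/(1-t)$. Then
$$\zeta_f=Y(t^2)+\frac{tR(t^2)}{1-t^2}.\tag{10}$$
By (9), $Y$ is $(g-1)$-symmetric with $\varepsilon=(-1)^{g+1}$.

Suppose $\zeta_f=\sum c_jt^j$ has $a_j\ge0$ for all $j<N=4g+4(-1)^g+1$. As before, $c_j$ counts monomials for $j<N$.

If $g$ is odd, then $Y$ is a monic polynomial of degree $g-1$. So $c_K=1$ and $c_{2K}=0$. But $2K<N$, and the square of a monomial of degree $K$ has degree $2K$. This is a contradiction.

If $g$ is even, then (9) gives $R(1)=0$, so $c_j=0$ for odd $j>K$. Also $c_{2g}=S(1)=c_K+1\ge1$. An odd weight $w$ would have $c_w>0$, hence $w<K$. Then $2g+w<N$ and $c_{2g+w}>0$, which is impossible.

So all weights are even, and $R=0$. Thus $Y$ has a simple pole and is $(2g+3)$-positive. By Proposition 3(b) it is standard. Lemma 1 then gives $2g+3\le2(g-1)+4$, a contradiction. ∎

## 4. The upper bounds in Theorem B

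Put $e=2$ in class $(-)$ and $e=1$ otherwise, and let $\kappa=K/e$. The definition of $\mathcal B$ gives
$$0,e,2e\in\mathcal B;\qquad 3e\in\mathcal B\ \text{ if $\kappa$ is odd};\qquad3,4,g+2\in\mathcal B\ \text{ in class }(+).\tag{11}$$
Besides divisors of $\kappa$, the tuples used here are $(1,1)$, $(1,2)$, $(1,1,1)$, $(1,1,2)$ and $(1,1,g)$.

Define
$$U=\begin{cases}K+b&\text{if }b\in\mathcal B,\\ (K+b)/2&\text{if }b\notin\mathcal B,\ b<K,\\ M(b)&\text{if }b\notin\mathcal B,\ b\ge K.\end{cases}$$
For $b\ge K$ we have $K\le M(b)\le(K+b)/2$. It therefore suffices to prove $\mathfrak m(b)\le U$.

In class $(-)$ with $b=1$, the boundary circle is reversed and contains a fixed point. So we may assume $b\ge e$. Then
$$U\ge\frac{K+e}2;\qquad U\ge g+1\ \text{ in class }(+);\qquad U\ge2e\ \text{ if }\kappa=1.\tag{12}$$
These inequalities are clear for $b\in\mathcal B$, and the first is clear in general. Let $b\notin\mathcal B$. In class $(+)$, (11) gives $b\ge5$; moreover $K\ge g+1$ for $g\ge3$, and $M(b)\ge3$ for $g=2$. If $\kappa=1$, then $b>3e$ by (11) and the two exclusions, so $M(b)\ge\min\{2e,b-e\}=2e$.

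Let $m=\lfloor U\rfloor+1$. Suppose, for a contradiction, that $f,f^2,\dots,f^{m-1}$ have no fixed points.

### Step 1. Cap the boundary

Call a cycle of boundary components *short* if its length is less than $m$. Let $B'$ be the total length of the short cycles. Then
$$b=B'\qquad\text{or}\qquad b\ge B'+m.\tag{13}$$

Cap the boundary with discs and extend $f$ by coning to a homeomorphism $\hat f$. For $j<m$, the fixed points of $\hat f^j$ are the centres of the $\hat f^j$-invariant discs. Each centre is the only fixed point in its disc, so it has index $1$. The Lefschetz–Hopf theorem gives
$$\zeta_{\hat f}\equiv\prod_{\text{short cycles}}(1-t^{\text{length}})^{-1}\pmod{t^m}.\tag{14}$$
Moreover, $\hat f^j$ preserves the local orientation at each such centre, since otherwise $f^j$ would have a fixed point on the boundary circle.

### Step 2. Obtain a symmetric series

In class $(+)$, take $Z=\zeta_{\hat f}$.

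In class $(-)$, all short cycles have even length. By (14), $P$ has no odd terms of degree less than $m$. By (12), $m>g$, so (9) gives $R=0$. Take $Z=Y$, so that $\zeta_{\hat f}=Z(t^2)$ by (10).

In class $(\mathrm{no})$, take $Z=\zeta_{\hat f}=P/(1-t)$, where $\deg P=K+1$. We check that $Z$ is symmetric.

Let $\tilde f$ be the orientation-preserving lift of $\hat f$ to the orientation cover. It commutes with the deck involution, which negates the intersection form. The two eigenspaces of this involution on first rational homology are therefore Lagrangian and dual to each other. The $+1$ eigenspace is the homology of the base. Hence
$$\zeta_{\tilde f}=\frac{PP^*}{(1-t)^2},\qquad P^*(t)=\det(1-t\hat f_*^{-1})=\pm t^{K+1}P(1/t).$$
For $j<m$, Step 1 shows that each fixed point of $\hat f^j$ lifts to two fixed points of $\tilde f^j$, both of index $1$. So $\zeta_{\tilde f}\equiv Z^2$, and thus $P\equiv P^*$, modulo $t^m$.

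The coefficients of $P-P^*$ in degrees $j$ and $K+1-j$ agree up to sign. Since $2m>K+1$ by (12), we conclude that $P=P^*$. So $Z$ is $K$-symmetric.

In all three classes, put $N=\lceil m/e\rceil$ and $\delta=N-\kappa$. By (14), $Z$ is $\kappa$-symmetric and $N$-positive. Its weights are the lengths of the short cycles divided by $e$, so their sum is $\beta=B'/e$. Furthermore,
$$\text{if $Z$ is standard with tuple $(p_i)$, then }e\sum p_i\in\mathcal B.\tag{15}$$
In class $(-)$ this uses $(-1)^r=\varepsilon=(-1)^{g+1}$.

### Step 3. There are at least $r$ weights

If $r=2$, we are in class $(+)$, and $N>g+1$ by (12). By (2), $|c_{g+1}-c_{g-3}|\ge2$, which requires $n\ge2$.

If $r=1$ and $n=0$, then $c_j=0$ for $0<j<N$. Apply (1) with $j=\lceil\kappa/2\rceil$ if $\kappa\ge2$, and with $j=2$ if $\kappa=1$. By (12), $j<N$, so $h=0$, a contradiction.

### Step 4. We have $b\notin\mathcal B$ and $b\ge m+e\delta$

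By Step 3,
$$H=Z\prod_{i=1}^n(1-t^{w_i})$$
is a polynomial of degree $\kappa+\beta$, palindromic up to sign. Since $H\equiv1\pmod{t^N}$, we have $\beta\ge\delta$. Thus
$$m\le eN\le K+B'\le K+b.$$
As $m>U$, it follows that $b\notin\mathcal B$.

If $\beta\ge N+\delta$, then $b\ge e\beta\ge m+e\delta$, as claimed. Otherwise (3) gives $H=1\pm t^{\kappa+\beta}$, and we show that $B'\in\mathcal B$.

- With the minus sign, either $n=0$, or $n=r+1$ and $Z$ is standard with tuple $(w_i)$. So $B'\in\mathcal B$ by (11) or (15).
- With the plus sign, $n=r$. Every weight is at most $2$. Indeed, for a weight $w\ge3$ and a primitive $w$-th root of unity $\xi$, both $\xi$ and $\xi^2$ would be roots of $1+t^{\kappa+\beta}$, which is impossible. So $\beta\le2r$, and $B'\in\mathcal B$ by (11).

Thus $b\ne B'$, and (13) gives $b\ge m+B'\ge m+e\delta$.

### Step 5. Conclusion

Since $e\delta\ge m-K$, Step 4 gives $m\le(K+b)/2$. As $m>U$, we must have $b\ge K$ and $m>M(b)\ge K$. In particular $\delta\ge1$.

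It now suffices to find $B\in\mathcal B$ with
$$e\delta\le B\le b-m,$$
because this implies $M(b)\ge m$, a contradiction.

If $e\delta\in\mathcal B$, take $B=e\delta$. Otherwise (11) shows that $\delta\ge3$, that $\delta\ge4$ if $\kappa$ is odd, and that $\delta\ge5$ in class $(+)$. So Proposition 3 applies.

If $Z$ is standard, Lemma 1 shows that all its $p_i$ are less than $N$. They are therefore exactly the weights, and $B'\in\mathcal B$ by (15). By (13) and $\beta\ge\delta$, we may take $B=B'$.

If $Z$ is not standard, we are in class $(+)$. Proposition 3(c) gives $\delta\le g+2$ and $b\ge m+g+2$. Take $B=g+2$. ∎

## 5. Constructions

The cyclic covers below are a special case of Harvey's [H]. Doubling periodic maps and inserting boundary cycles into invariant annuli follow [W1] and [C]. We add a drift across each annulus, so that the rotation angles at its two ends need not match.

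### Blocks

Let $p,q,w$ be pairwise coprime divisors of $D$ with $D\equiv p+q+w\pmod2$. There are $x,y,z\in\mathbb Z/D$ with sum zero whose greatest common divisors with $D$ are $p,q,w$ respectively.

To see this, work modulo each maximal prime power $\ell^i$ dividing $D$. If $\ell$ divides one of the three numbers, say $p$, use $(p,1,-1-p)$. Otherwise $\ell$ is odd by the parity condition, and we use $(1,1,-2)$.

These elements define a connected cyclic cover of the Riemann sphere of degree $D$, with monodromies $x,y,z$ at three marked points. Remove the preimages of small round discs about these points. We call the result, together with a generator $T$ of the deck group, the *block* $(p,q,w;D)$.

The block has Euler characteristic $-D$, and every point has period $D$. Its boundary circles form three cycles, of lengths $p,q,w$. On suitable collars of these circles, the return maps are rotations.

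### Annuli

Fix an odd increasing homeomorphism $\psi$ of $[-1,1]$ that is the identity on $[-\frac12,\frac12]$ and satisfies $\psi(u)>u$ for $\frac12<u<1$. On $(\mathbb R/\mathbb Z)\times[-1,1]$, define
$$\Phi^\pm(\theta,u)=(\theta+\rho(u),\ \pm\psi(u)),$$
where $\rho$ is continuous and equals a constant $\omega$ on $[-\frac12,\frac12]$. The values $\rho(\pm1)$ can be prescribed freely.

Where $\frac12<|u|<1$, the map strictly increases $|u|$. So all interior periodic points have $|u|\le\frac12$, and there are none if $\omega$ is irrational. Taking $\omega$ irrational gives four operations that add no periodic points in the attached pieces.

- **Tube.** Join two invariant boundary circles by an annulus carrying $\Phi^+$, compatibly with orientations.
- **Crosscap.** Cap an invariant boundary circle with a Möbius band. For this, take $\rho$ even and pass $\Phi^+$ to the quotient by $(\theta,u)\sim(\theta+\frac12,-u)$.
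- **Flip tube.** Join the two circles of a boundary 2-cycle by an annulus carrying $\Phi^-$. The map preserves the orientation of the block and reverses that of the annulus, so the resulting surface is non-orientable.
- **Doubling.** On two copies of a block, use $(x,0)\mapsto(x,1)$ and $(x,1)\mapsto(Tx,0)$. For each of one or more chosen invariant circles of the block, join its two copies by an annulus carrying $\Phi^-$. The resulting double is orientable, the map reverses orientation, and all periodic points have period $2D$.

A *band* is an invariant closed annulus in the interior of the surface on which the map has the form $(\theta,u)\mapsto(\theta+\alpha,\pm u)$. The middle of each attached annulus is a band. A collar of an invariant boundary circle of a block also contains one.

**Lemma 4.** *Suppose a map in one of our classes has $B$ boundary components, minimum period at least $D$, and a band. Then $\mathfrak m(B+j)\ge\min\{D,j\}$ for every $j\ge1$.*

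*Proof.* Replace the map on the band by $\Phi^\pm$ with the same boundary values and with $\omega=1/j$. Every periodic point in the open band now has period divisible by $j$. Remove small round discs of equal radius about the $j$ points $(i/j,0)$; these discs are permuted by the map. ∎

### Realizing $\mathcal B$

In class $(+)$, let $\mathcal B^*$ consist of $0$, the divisors of $K$, and the sums of admissible triples having an entry equal to $1$. In the other classes, put $\mathcal B^*=\mathcal B$.

**Lemma 5.** *For each $B\in\mathcal B$ there is a map of the given class and genus with $B$ boundary components and minimum period at least $K+B$. If $B\in\mathcal B^*$, it can be chosen to have a band.*

*Proof.* Use the following table, where $(d)$, $(p,q)$ and $(p,q,w)$ are $\kappa$-admissible.

| Class | $B$ | Block | Operation |
|---|---|---|---|
| $(+)$ | $p+q+w$ | $(p,q,w;K+B)$ | none |
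| $(+)$ | $d$ | $(1,1,d;K+B)$ | tube |
| $(-)$, $g$ odd | $2d$ | $(1,1,d;\frac{K+B}2)$ | double along two circles |
| $(-)$, $g$ even | $2(p+q)$ | $(1,p,q;\frac{K+B}2)$ | double along one circle |
| $(-)$, $g$ even | $0$ | $(1,1,1;g-1)$ | double along three circles |
| $(\mathrm{no})$, $K$ even | $d$ | $(1,1,d;K+B)$ | two crosscaps |
| $(\mathrm{no})$, $K$ even | $p+q$ | $(2,p,q;K+B)$ | flip tube |
| $(\mathrm{no})$, $K$ odd | $d$ | $(1,2,d;K+B)$ | crosscap and flip tube |
| $(\mathrm{no})$, $K$ odd | $p+q$ | $(1,p,q;K+B)$ | crosscap |

The divisibility and parity conditions hold in each row. For the seventh row, note that admissibility with $K$ even forces $p$ and $q$ to be odd. In the eighth row, $d$ is odd.

In each row the resulting surface has $B$ boundary circles and Euler characteristic $-(K+B)$, so it has the required genus. All periodic points have period $K+B$. There is a band, except possibly in the first row when $p,q,w>1$.

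Two cases remain. For $B=0$ in the other classes, take the example with $d=\kappa$ and cap its single boundary cycle, which has length $K$, with discs. For $B=2$ in class $(-)$ with $g$ even, take $(p,q)=(1,g)$ and cap the cycle of length $2g=K+2$. ∎

### End of the proof of Theorem B

Lemma 5 and Section 4 prove part 1.

For part 2, Lemmas 4 and 5 give $\mathfrak m(b)\ge M(b)$ whenever the maximum defining $M(b)$ is attained in $\mathcal B^*$. This settles classes $(-)$ and $(\mathrm{no})$.

In class $(+)$, let $B\in\mathcal B\setminus\mathcal B^*$. Then $B=p+q+w$ for an admissible triple with $2\le p<q<w$. Since $pq-6\ge2(p+q-5)\ge0$ and $w\ge3$,
$$K+B\ge pqw\ge6B-30.$$
Thus $B\le(2g+28)/5$. As $B\ge2+3+5$, this forces $g\ge11$. So $\mathcal B=\mathcal B^*$ for $g\le10$.

For $g\ge11$, it suffices to find $B_0\in\mathcal B^*$ with $B_0\ge B$ and $b\ge K+B+B_0$. Then $\min\{K+B_0,b-B_0\}\ge K+B$, so $B$ can be omitted from the maximum.

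The choice $B_0=g-1$ satisfies $B_0\ge B$ and
$$K+B+B_0\le(17g+13)/5.$$
For $g\ge61$, take instead $B_0=(g-1)/2$ if $g$ is odd, and $B_0=g/2+2$, from the triple $(1,1,g/2)$, if $g$ is even. Then $B_0\ge B$ and
$$K+B+B_0\le(29g+56)/10\le3g.$$
This proves part 2.

For part 3, we may assume $b\ge5$ by (11) and part 1. Choose $q\in\{1,2\}$ with $q\equiv b\pmod2$, and put $p=b-2-q$, a positive even number. Let $D_1$ be the multiple of $p$ in $[g+1,g+p]$, and put $D_2=K+b-D_1$. Then $D_2\ge g+1$ and $D_2\equiv q\pmod2$.

Join the blocks $(1,1,p;D_1)$ and $(1,1,q;D_2)$ by a tube. The result has $b$ boundary circles, Euler characteristic $-(K+b)$, and minimum period at least $g+1$. ∎

### Corollary C and sharpness in Theorem A

By Lemma 1, the largest element $B_{\max}$ of $\mathcal B$ in the five rows of Corollary C is, respectively,
$$2g+4,\quad2g-2,\quad2g+6,\quad k+2,\quad k.$$
In each case it belongs to $\mathcal B^*$.

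By Theorem B, $\mathfrak m(b)\le K+B_{\max}$, and equality requires $b=B_{\max}$ or $b\ge K+2B_{\max}$. Lemmas 4 and 5 give equality for these $b$. The two excluded pairs have values $3$ and $4$ by [C, Theorem G], so they do not affect the conclusion. This proves Corollary C.

Finally, in the orientable classes, cap the example of Lemma 5 for $B_{\max}$. By (14), its Dold coefficients are nonnegative for all $j<K+B_{\max}$. So both bounds in Theorem A are sharp. ∎
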